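\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Car}{\operatorname{CAR}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title{Mutual Information of Free Fermions\\ from a Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Longo and Xu which computes the vacuum mutual information of free chiral fermions on arbitrary finite unions of intervals. The mutual information is an integral of the logarithm of a Fredholm determinant. This is the determinant of a commutator of two one-parameter groups, so it is fixed by its second order Taylor coefficient. The proof needs neither operator convexity, nor the resolvent of a singular integral operator, nor a trace formula for Wiener--Hopf operators.
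\end{abstract}

\section{Introduction}

The entropy of a region in quantum field theory is infinite, but the mutual information of two separated regions has a meaning free of cutoffs, as a relative entropy in the sense of Araki. Few exact values are known. For free massless fermions in two dimensions a formula was found by Casini, Fosco and Huerta \cite{CFH,CH}. Its proof is the main theorem of Longo and Xu \cite[Th.~3.18]{LX}, and is the input for their results on subnets.

We give a new proof of that theorem, for any number $r$ of fermions and any number of intervals (Theorem \ref{main}). It comes out in the form
\begin{equation}\label{intro}
S_{\A_r}(\omega,\omega_1\otimes_2\omega_2)=\frac r6\int_{I_1}\int_{I_2}\frac{|dz|\,|dw|}{|z-w|^2}\ .
\end{equation}
There are two steps.

1) In finite dimension the mutual information equals $-\int_{-1}^\infty \ln D_n(t)\,t^{-2}dt$, where $D_n(t)$ is a ratio of Gram determinants. This ratio decreases with $n$, because the distance from a vector to a subspace decreases when the subspace grows. So the passage to infinite dimension is an instance of monotone convergence.

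2) With $t=e^\lambda-1$, the limit of $D_n(t)$ is the value at $\mu=\lambda$ of $\det(U_\lambda^{-1}V_\mu^*U_\lambda V_\mu^{*-1})$, where $U$ and $V$ are one-parameter groups on the Hardy space. Such a determinant is multiplicative in $\lambda$ and in $\mu$. Hence the limit is $e^{-\kappa\lambda^2}$, and $4\pi^2\kappa/r$ turns out to be the double integral in \eqref{intro}.

In \cite{LX} the passage to infinite dimension uses the Sherman--Davis inequality, Lieb's joint convexity and a regularization. The resulting trace is evaluated through the explicit resolvent of the truncated Hilbert transform, as in \cite{CH}, together with estimates on integral kernels. Xu \cite{Xu} later made the first part independent of the resolvent, still relying on the convexity inequality of \cite{LX}. Ferro, Pfeiffer and Spitzer \cite{FPS} gave a second evaluation of the one-particle trace, by smoothing the symbol and applying a trace formula of Widom and a Schatten quasi-norm inequality of Sobolev. Their method also covers R\'enyi entropies, which we do not treat. None of these tools is needed below, and no result of these papers is used.

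Our ingredients have classical sources. The integral in 1) is a form of the resolvent representation of the entropy in \cite{CH}, and of the relation between entropy and counting statistics of Klich and Levitov \cite{KL}. The monotonicity is the Hadamard--Fischer--Koteljanskii inequality. Exchanging the two projections to reach Toeplitz operators is also done in \cite{FPS}. Turning a Toeplitz operator determinant into a commutator by factorization is Widom's idea \cite{W}, and determinants of this kind for symbols with separated jumps occur in Basor's work \cite{Ba}. The bimultiplicativity of commutator determinants goes back to Helton and Howe \cite{HH} and Brown \cite{Br}. Our contribution is to combine these ideas into an elementary proof of \eqref{intro}.

Section \ref{prelim} lists the general facts we quote. Section \ref{fermion} contains the proof.

\section{Preliminaries}\label{prelim}

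\subsection{Relative entropy}

We write $S(\omega,\varphi)$ for Araki's relative entropy \cite{Ar} of two normal states on a von Neumann algebra $M$. If $M$ is a matrix algebra and the states have density matrices $\rho$ and $\sigma$, with $\sigma$ invertible, it equals $\Tr\rho(\ln\rho-\ln\sigma)$. The only other property we need is the following \cite[Cor.~5.12]{OP}.

\begin{theorem}\label{mart}
If $M_n$ is an increasing sequence of von Neumann subalgebras generating $M$, then $S(\omega|_{M_n},\varphi|_{M_n})\to S(\omega,\varphi)$.
\end{theorem}

\subsection{Fredholm determinants}\label{det}

Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace and Hilbert--Schmidt norms. The determinant $\det(1+X)$, for $X$ of trace class, is multiplicative, invariant under conjugation by bounded invertible operators, and continuous in $\|\cdot\|_1$. It satisfies
\[
\det(1+XY)=\det(1+YX),\qquad \det(1+X)=1+\Tr X+O(\|X\|_1^2)
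\]
for bounded $Y$ and as $\|X\|_1\to0$, respectively \cite[Ch.~3]{Si}.

If $Y_n\to Y$ and $Z_n^*\to Z^*$ strongly, then $Y_nXZ_n\to YXZ$ in $\|\cdot\|_1$. This is clear for $X$ of rank one, and follows in general by density and uniform boundedness.

\section{Mutual information of free fermions}\label{fermion}

\subsection{The net and the product state}

Let $H=L^2(S^1;\C^r)$, with measure $|dz|/2\pi$, and let $P$ be the projection onto the Hardy space $H_+$. For a closed subspace $K\subset H$, let $\Car(K)$ be the $C^*$-algebra generated by the annihilation operators $a(f)$, $f\in K$. An operator $0\le C\le1$ on $K$ is the covariance of a quasi-free state
\[
\omega_C\big(a(f_m)^*\cdots a(f_1)^*a(g_1)\cdots a(g_l)\big)=\delta_{ml}\det\big[\langle g_i,Cf_j\rangle\big]\ .
\]
The vacuum is $\omega=\omega_P$. The algebra $\A_r(I)$ of the free fermion net is the weak closure of $\Car(L^2(I;\C^r))$ in the GNS representation of $\omega$.

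Fix two non-empty sets $I_1,I_2\subset S^1$, each a finite union of open intervals, all these intervals having disjoint closures. Put $I=I_1\cup I_2$. We denote by $\chi_j$ the characteristic function of $I_j$, and also the corresponding projection.

\begin{lemma}\label{tc}
The operator $X=\chi_1P\chi_2$ is of trace class, and
\[
\kappa:=\|X\|_2^2=\frac r{4\pi^2}\int_{I_1}\int_{I_2}\frac{|dz|\,|dw|}{|z-w|^2}\ .
\]
\end{lemma}

\begin{proof}
Take a smooth function $f=\sum_k f_kz^k$ equal to $1$ on $I_1$ and to $0$ on $I_2$. Then $X=\chi_1[f,P]\chi_2$. Since $\|[z^k,P]\|_1=r|k|$, we get $\|X\|_1\le r\sum_k|kf_k|<\infty$. By Cauchy's formula the kernel of $X$ on $I_1\times I_2$ is $(1-z\bar w)^{-1}$ times the identity of $\C^r$, which gives $\kappa$.
\end{proof}

The mutual information is $S_{\A_r}(\omega,\varphi)$, computed on $\A_r(I)$. Here $\varphi=\omega_1\otimes_2\omega_2$ is the graded product state, that is, the normal state with
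\begin{equation}\label{prod}
\varphi(xy)=\omega(x)\omega(y),\qquad x\in\A_r(I_1),\ y\in\A_r(I_2)\ .
\end{equation}
For completeness we recall why it exists. On $L^2(I;\C^r)$ consider
\[
B=\chi_1P\chi_1+\chi_2P\chi_2,\qquad A=B+X+X^*\ .
\]
The restriction of $\omega$ is $\omega_A$, and $\omega_B$ satisfies \eqref{prod} on monomials since $B$ is block diagonal. Powers and St{\o}rmer \cite{PS} show that $\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$ for positive operators, and that $\omega_A$, $\omega_B$ are quasi-equivalent when $A^{1/2}-B^{1/2}$ and $(1-A)^{1/2}-(1-B)^{1/2}$ are Hilbert--Schmidt. So by Lemma \ref{tc}, $\omega_B$ extends to a normal state of $\A_r(I)$. By normality this extension satisfies \eqref{prod}, and it is $\varphi$.

\subsection{The finite dimensional case}

Choose an orthonormal basis of $L^2(I_j;\C^r)$, $j=1,2$, and let $K_{j,n}$ be the span of its first $n$ vectors. Put $K_n=K_{1,n}\oplus K_{2,n}$. The matrix algebras $\Car(K_n)$ increase and generate $\A_r(I)$. Let $S_n$ be the relative entropy of the restrictions of $\omega$ and $\varphi$ to $\Car(K_n)$.

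For a finite dimensional subspace $K$, let $P_K$ be the compression of $P$ to $K$. For $t>-1$ set
\[
g_t(K)=\det(1+tP_K)>0,\qquad D_n(t)=\frac{g_t(K_{1,n}\oplus K_{2,n})}{g_t(K_{1,n})\,g_t(K_{2,n})}\ .
\]

\begin{proposition}\label{finite}
$\displaystyle S_n=-\int_{-1}^\infty\ln D_n(t)\,\frac{dt}{t^2}$.
\end{proposition}

\begin{proof}
Let $C$ be a covariance on $K_n$, with orthonormal eigenbasis $e_k$ and eigenvalues $c_k$, and put $N_k=a(e_k)^*a(e_k)$. Evaluating on monomials in this basis shows that $\omega_C$ has density matrix
\[
\rho_C=\prod_k\big(c_kN_k+(1-c_k)(1-N_k)\big)\ .
\]
Hence $-\Tr\rho_C\ln\rho_C=\Tr h(C)$, where $h(x)=-x\ln x-(1-x)\ln(1-x)$.

The restrictions of $\omega$ and $\varphi$ have covariances $A_n=P_{K_n}$ and $B_n=P_{K_{1,n}}\oplus P_{K_{2,n}}$. A non-zero function in $H_+$ or $H_+^\perp$ cannot vanish on an interval \cite[Th.~17.18]{Ru}, so the eigenvalues of $B_n$ lie in $(0,1)$. Take an eigenbasis of $B_n$ inside $K_{1,n}\cup K_{2,n}$. Then $\ln\rho_{B_n}$ is a linear combination of $1$ and the $N_k$, on which $\omega$ and $\varphi$ agree. Therefore
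\begin{equation}\label{hh}
S_n=\Tr\rho_{A_n}\ln\rho_{A_n}-\Tr\rho_{B_n}\ln\rho_{B_n}=\Tr h(B_n)-\Tr h(A_n)\ .
\end{equation}
Next, for $0\le x\le 1$,
\begin{equation}\label{h}
h(x)=\int_{-1}^\infty\big(\ln(1+tx)-x\ln(1+t)\big)\frac{dt}{t^2}\ .
\end{equation}
Indeed, the integrand is non-negative and has the primitive
\[
t^{-1}\big(x(1+t)\ln(1+t)-(1+tx)\ln(1+tx)\big)\ .
\]
This is smooth at $t=0$, tends to $-x\ln x$ at $\infty$, and tends to $(1-x)\ln(1-x)$ at $-1$. Now insert \eqref{h} in \eqref{hh}. The terms linear in $x$ cancel because $\Tr A_n=\Tr B_n$.
\end{proof}

\subsection{Monotonicity from Gram determinants}

\begin{lemma}\label{mono}
For $t>-1$ we have $1=D_0(t)\ge D_1(t)\ge D_2(t)\ge\cdots$.
\end{lemma}

\begin{proof}
The form $\langle f,(1+tP)f'\rangle$ is a second inner product on $H$. Let $d_t$ be its distance. The number $g_t(K)$ is the Gram determinant, for the second inner product, of a basis of $K$ orthonormal for the original one. So for a unit vector $e\perp K$ the ``base times height'' formula reads
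\[
g_t(K\oplus\C e)=g_t(K)\,d_t(e,K)^2\ .
\]
Let $L_j\subset L^2(I_j;\C^r)$ be finite dimensional. Adjoining to $L_1$ a unit vector $e\in L^2(I_1;\C^r)\ominus L_1$ multiplies $g_t(L_1\oplus L_2)/\big(g_t(L_1)g_t(L_2)\big)$ by
\[
d_t(e,L_1\oplus L_2)^2\big/d_t(e,L_1)^2\le1\ .
\]
The same holds with the indices exchanged. Two such steps lead from $D_n$ to $D_{n+1}$.
\end{proof}

\subsection{The limiting determinant}

Consider on $H_+$ the Toeplitz operators $T_j=P\chi_jP$, which satisfy $0\le T_j\le1$. By Lemma \ref{tc}, $T_1T_2=PXP$ is of trace class. Since $X=\chi_1X\chi_2$,
\begin{equation}\label{kappa}
\Tr T_1T_2=\Tr XP=\Tr X\chi_2P\chi_1=\Tr XX^*=\kappa\ .
\end{equation}
For $\lambda,\mu\in\R$, write $s=e^\lambda-1$, $t=e^\mu-1$, and define
\begin{align}
W(\lambda,\mu)&=(1+sT_1)^{-1}(1+sT_1+tT_2)(1+tT_2)^{-1}\label{W1}\\
&=1-st\,(1+sT_1)^{-1}\,T_1T_2\,(1+tT_2)^{-1}\ .\label{W2}
\end{align}
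By \eqref{W2}, $W(\lambda,\mu)$ has a Fredholm determinant.

\begin{lemma}\label{limit}
If $t=e^\lambda-1$, then $D_n(t)\to\det W(\lambda,\lambda)$.
\end{lemma}

\begin{proof}
Let $p_{j,n}$ be the projection onto $K_{j,n}$, and put $T_{j,n}=Pp_{j,n}P$. For a finite rank projection $p$ we have $\det(1+tpPp)=\det(1+tPpP)$. Applying this to $p_{1,n}$, $p_{2,n}$ and their sum, we see that $D_n(t)$ is the determinant of \eqref{W1}, with $s=t$ and with $T_{j,n}$ in place of $T_j$. Equivalently, by the identity \eqref{W2},
\[
D_n(t)=\det\Big(1-t^2\,(1+tT_{1,n})^{-1}Pp_{1,n}\;X\;p_{2,n}P(1+tT_{2,n})^{-1}\Big)\ .
\]
Now $p_{j,n}\to\chi_j$ strongly. The inverses $(1+tT_{j,n})^{-1}$ are bounded uniformly in $n$, so they converge strongly to $(1+tT_j)^{-1}$. As $X$ is of trace class, the lemma follows from Section \ref{det}.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{key}
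$\det W(\lambda,\lambda)=e^{-\kappa\lambda^2}$ for all $\lambda\in\R$.
\end{proposition}

\begin{proof}
In the unit disk consider the analytic functions
\[
u_j(z)=\frac1{4\pi}\int_{I_j}\frac{w+z}{w-z}\,|dw|\ .
\]
Then $2\operatorname{Re}u_j$ is the Poisson integral of $\chi_j$. So for real $\lambda$ the function $e^{\lambda u_j}$ is bounded and analytic, and $|e^{\lambda u_j}|^2=e^{\lambda\chi_j}$ almost everywhere on $S^1$.

Let $U_\lambda$ and $V_\mu$ be the operators of multiplication by $e^{\lambda u_1}$ and $e^{\mu u_2}$ on $H_+$. They form two commuting one-parameter groups of bounded invertible operators. Since $\chi_1\chi_2=0$,
\[
U_\lambda^*V_\mu^*U_\lambda V_\mu=(U_\lambda V_\mu)^*(U_\lambda V_\mu)=Pe^{\lambda\chi_1+\mu\chi_2}P=1+sT_1+tT_2\ .
\]
In particular $U_\lambda^*U_\lambda=1+sT_1$ and $V_\mu^*V_\mu=1+tT_2$. Substituting these three identities in \eqref{W1} gives the commutator
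\[
W(\lambda,\mu)=U_{-\lambda}\,V_\mu^*\,U_\lambda\,V_{-\mu}^*\ .
\]
The group laws now give
\begin{align*}
W(\lambda+\lambda',\mu)&=\big(U_{-\lambda'}\,W(\lambda,\mu)\,U_{\lambda'}\big)\,W(\lambda',\mu)\ ,\\
W(\lambda,\mu+\mu')&=W(\lambda,\mu)\,\big(V_\mu^*\,W(\lambda,\mu')\,V_{-\mu}^*\big)\ .
\end{align*}
Thus $\det W$ is multiplicative in each variable, and for every integer $m\ge1$
\[
\det W(\lambda,\lambda)=\big(\det W(\lambda/m,\lambda/m)\big)^{m^2}\ .
\]
By \eqref{W2}, $W(\epsilon,\epsilon)=1-\epsilon^2T_1T_2+O(|\epsilon|^3)$ in trace norm as $\epsilon\to0$. So by \eqref{kappa} the right-hand side is $\big(1-\kappa\lambda^2/m^2+O(m^{-3})\big)^{m^2}$, which tends to $e^{-\kappa\lambda^2}$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Intervals $(a,b)$ of $S^1$ are oriented anti-clockwise.

\begin{definition}
For a union $J$ of intervals $(a_1,b_1),\dots,(a_n,b_n)$ with disjoint closures, set
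\[
G(J)=\frac16\Big(\sum_{i,j}\ln|b_i-a_j|-\sum_{i<j}\ln|a_i-a_j|-\sum_{i<j}\ln|b_i-b_j|\Big)\ .
\]
\end{definition}

\begin{theorem}[{\cite[Th.~3.18]{LX}}]\label{main}
Let $I_1,I_2$ be finite unions of intervals as above, with $\bar I_1\cap\bar I_2=\emptyset$. Then
\[
S_{\A_r}(\omega,\omega_1\otimes_2\omega_2)=r\big(G(I_1)+G(I_2)-G(I_1\cup I_2)\big)\ .
\]
The endpoints may be taken on the circle or, through the Cayley transform, on the real line.
\end{theorem}

\begin{proof}
By Lemmas \ref{mono} and \ref{limit} and Proposition \ref{key}, the non-negative functions $-\ln D_n(t)$ increase to $\kappa\ln^2(1+t)$. Theorem \ref{mart}, Proposition \ref{finite} and monotone convergence give
\[
S_{\A_r}(\omega,\varphi)=\lim_nS_n=\kappa\int_{-1}^\infty\frac{\ln^2(1+t)}{t^2}\,dt\ .
\]
With $t=e^\lambda-1$ the integral becomes
\[
\int_{\R}\frac{\lambda^2\,d\lambda}{4\sinh^2(\lambda/2)}=2\sum_{k\ge1}k\int_0^\infty\lambda^2e^{-k\lambda}d\lambda=\sum_{k\ge1}\frac4{k^2}=\frac{2\pi^2}3\ .
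\]
Together with Lemma \ref{tc}, this proves \eqref{intro}.

For $z=e^{i\theta}$ and $w=e^{i\theta'}$ we have $|z-w|^{-2}=\partial_\theta\partial_{\theta'}\ln|z-w|$. So the right-hand side of \eqref{intro} is
\[
\frac r6\sum_{(a,b)\subset I_1}\ \sum_{(c,d)\subset I_2}\ln\frac{|a-c|\,|b-d|}{|a-d|\,|b-c|}\ ,
\]
where the sums run over connected components. This equals $r\big(G(I_1)+G(I_2)-G(I_1\cup I_2)\big)$, since in that combination the terms with both endpoints in the same $\bar I_j$ cancel. Finally, each summand is the logarithm of a cross ratio, so it is unchanged by the Cayley transform.
\end{proof}

\begin{remark}
Up to \eqref{intro}, the argument uses only that $I_1$ and $I_2$ are measurable sets of positive measure at positive distance from each other. So \eqref{intro} holds for all such sets.
\end{remark}

\end{document}
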